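# Generalized pentagonal geometries exist from $(2+o(1))w^2$ points onwards

Claude

*Autonomous unpublished manuscript*

**Abstract.** Forbes and Rutherford proved that a generalized pentagonal geometry PENT$(k,r,w)$ with deficiency graph of girth at least 5 exists for all large admissible $r$ when $k=3$ and $w$ takes one of ten values, and when $(k,w)=(4,13)$. We prove this for every $k\ge3$ and every possible $w$, with a connected deficiency graph, as soon as the number of points is at least $2w^2+C_kw^{8/5}$. The leading constant does not depend on $k$. It is within a factor 2 of the Moore bound, and lowering it would disprove Erdős's conjecture on graphs of girth 5. For bipartite deficiency graphs we determine the threshold asymptotically and unconditionally: it is $(2\lceil k/2\rceil+o(1))w^2$.

## 1. Introduction

Throughout, $w\ge k\ge3$. A *generalized pentagonal geometry* PENT$(k,r,w)$ is a partial linear space with $k$ points on each line and $r$ lines through each point, with the following property. For each point $x$, the points not collinear with $x$ form a Steiner system $S(2,k,w)$ whose blocks are lines of the geometry. This system is the *opposite design* of $x$. The case $w=k$ gives the pentagonal geometries of Ball, Bamberg, Devillers and Stokes [2]. The general notion is due to Forbes and Rutherford [8].

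The number of points is
$$v=(k-1)r+w+1.$$
The *deficiency graph* joins two points when they are not collinear. It is $w$-regular and triangle-free.

Call $(v,w)$ *$k$-admissible* if $w\ge k$, an $S(2,k,w)$ exists, $r=(v-w-1)/(k-1)$ is a positive integer, and $k\mid rv$. These conditions are necessary, and the last is the usual condition that $r$ be admissible. They imply that $vw$ is even, because $v(v-1)-vw=(k-1)rv$ is divisible by $k(k-1)$.

### Previous results

To our knowledge, existence with deficiency graph of girth at least 5 for all large admissible $r$ has been established for fourteen pairs $(k,w)$:

- $(3,3)$, by Forbes, Griggs and Stokes [7];
- $(4,4)$, by Forbes [6];
- $(4,13)$, and $(3,w)$ for $w\in\{7,9,13,15,19,21,25,27,31,33\}$, by Forbes and Rutherford [8];
- $(5,5)$, by Forbes and Rutherford [9].

These results use group divisible designs and produce disconnected deficiency graphs. For connected deficiency graphs of girth at least 5, the list in [9] contains one infinite family, namely PENT$(3,6j+3,3)$ for $j\ge5$ from [6], and finitely many other examples. The paper [8] reports no example of girth at least 5 with $w>k\ge5$, or with $k=4$ and $w>13$. It also points out the considerable gap between the orders of its geometries and the orders of the smallest known $w$-regular graphs of girth 5.

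### New results

**Theorem 1.** *For every $k\ge3$ there is a constant $C_k$ with the following property. If $(v,w)$ is $k$-admissible and*
$$v\ge 2w^2+C_kw^{8/5},$$
*then there is a* PENT$(k,r,w)$ *on $v$ points whose deficiency graph is connected and has girth 5.*

A $w$-regular graph of girth at least 5 has at least $w^2+1$ vertices, so the order of magnitude is best possible.

Erdős [5] conjectured that a graph of girth at least 5 on $v$ vertices has at most $(1+o(1))(v/2)^{3/2}$ edges; see also [13]. For $w$-regular graphs this says that $v\ge(2-o(1))w^2$, and no construction with a smaller constant is known. Admissible values of $v$ occur with gaps at most $k(k-1)$. Hence replacing the 2 in Theorem 1 by a smaller constant, for even one $k$, would disprove the conjecture. In particular, Theorem 1 asymptotically closes the gap noted in [8].

In the bipartite case we obtain a sharp constant without any conjecture.

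**Theorem 2.** *Let $k\ge3$ and $m=\lceil k/2\rceil$.*

*(a) If the deficiency graph of a* PENT$(k,r,w)$ *is bipartite and has girth at least 6, then $v$ is even and $v\ge 2m(w-1)^2+2w$.*

*(b) For every $\varepsilon>0$ there is $v_0=v_0(k,\varepsilon)$ with the following property. If $(v,w)$ is $k$-admissible, $v$ is even and $v\ge\max\{v_0,(2m+\varepsilon)w^2\}$, then there is a* PENT$(k,r,w)$ *on $v$ points whose deficiency graph is connected, bipartite and of girth at least 6.*

For fixed $w$ we can also prescribe the girth.

**Theorem 3.** *Suppose that an $S(2,k,w)$ exists, and let $g\ge5$. For every sufficiently large admissible $r$ there is a* PENT$(k,r,w)$ *whose deficiency graph is connected and has girth exactly $g$.*

In all three existence statements, the isomorphism type of each opposite design can be chosen freely. We do not compute $C_k$, so the numerical bounds in [6–9] for particular small parameters are not superseded.

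### Method

The task is to find a $w$-regular graph of girth at least 5 whose pairs at distance at least 3 can be partitioned into $k$-cliques. When $v/w^2$ is large, these pairs form an almost complete graph and known decomposition theorems apply. Theorem 3 follows quite directly in this way.

Minimum degree conditions do not give Theorem 1. Even for $k=3$, the sharp theorem of Delcourt and Postle [3] (Nash-Williams' conjecture) requires $v\ge4(w^2+1)$. Moreover, Theorem 2(a) excludes the usual graphs on about $2w^2$ vertices, the incidence graphs of projective planes.

We start instead from a non-bipartite graph of Parsons [14] and show that its distance-2 relation is quasirandom. We then extract a subgraph of exactly prescribed order and degree in which this relation is still quasirandom.

## 2. Tools and a reduction

A graph is *$K_k$-divisible* if its degrees are divisible by $k-1$ and its number of edges by $\binom k2$. A *$K_k$-decomposition* is a partition of its edges into $k$-cliques. For disjoint vertex sets $A,B$, we write $e(A,B)$ for the number of edges between them.

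**Theorem A** (Keevash [11]; in this form Glock, Kühn, Lo and Osthus [10, Theorem 1.1]). *For each $k\ge3$ there is $h=h(k)\ge k$ such that for every $p\in(0,1]$ there are $c>0$ and $n_0$ with the following property. Let $G$ be a $K_k$-divisible graph on $n\ge n_0$ vertices in which every set $S$ of at most $h$ vertices has $(1\pm c)p^{|S|}n$ common neighbours. Then $G$ has a $K_k$-decomposition.*

**Theorem B** (Tutte [16]). *Let $R$ be a graph and $f:V(R)\to\mathbb Z_{\ge0}$, and write $f(S)=\sum_{x\in S}f(x)$. There is a spanning subgraph of $R$ with degree function $f$ if and only if, for all disjoint $S,T\subseteq V(R)$,*
$$f(S)+\sum_{x\in T}\bigl(\deg x-f(x)\bigr)-e(S,T)\ \ge\ \operatorname{odd}(S,T).$$
*Here $\operatorname{odd}(S,T)$ counts the components $C$ of $R-(S\cup T)$ for which $f(C)+e(C,T)$ is odd.*

The next result is needed only for Theorem 2(b).

**Theorem C** (Ehard, Glock and Joos [4, Theorem 1.2]). *Let $\delta\in(0,1)$, $\ell\ge2$ and $\gamma=\delta/(50\ell^2)$, and let $\Delta$ be sufficiently large. Let $\mathcal H$ be an $\ell$-uniform hypergraph with degrees at most $\Delta$, codegrees at most $\Delta^{1-\delta}$, and at most $\exp(\Delta^{\gamma^2})$ edges. Suppose we are given at most $\exp(\Delta^{\gamma^2})$ nonnegative weight functions $\omega$ on $E(\mathcal H)$, each with $\omega(E(\mathcal H))\ge\Delta^{1+\delta}\max_e\omega(e)$. Then there is a matching $\mathcal M$ such that $\omega(\mathcal M)=(1\pm\Delta^{-\gamma})\,\omega(E(\mathcal H))/\Delta$ for each of them.*

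We also use the Chernoff and McDiarmid inequalities, and the following facts.

- **Character sums** [12, Theorems 5.41 and 5.48]. Let $\chi$ be the quadratic character of $\mathbb F_q$, with $q$ odd. If $Q$ is a squarefree polynomial of degree $\ell\ge1$, then $|\sum_y\chi(Q(y))|\le(\ell-1)\sqrt q$ (Weil's bound). If $b\ne0$, then $\sum_u\chi(u^2+b)=-1$.
- **Primes.** For all large $x$, the interval $[x,x+x^{0.59}]$ contains a prime congruent to 1 modulo 4. By Baker, Harman and Pintz [1], any exponent above $0.55$ will do.
- **Girth** (Sachs [15]). For all $w,g\ge3$ there is a finite $w$-regular graph of girth exactly $g$.

Asymptotic notation refers to a sequence of parameter values. All estimates are uniform over the vertices and vertex sets involved.

For a graph $D$, let $F(D)$ be the graph on $V(D)$ joining the pairs at distance at least 3 in $D$. The equivalence in the next lemma is essentially [8, Theorem 2.2].

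**Lemma 4.** *Let $(v,w)$ be $k$-admissible, and let $D$ be a $w$-regular graph of girth at least 5 on $v$ vertices. Then $F(D)$ is $(v-w^2-1)$-regular and $K_k$-divisible. Moreover, $D$ is the deficiency graph of a* PENT$(k,r,w)$ *if and only if $F(D)$ has a $K_k$-decomposition.*

*Proof.* Each vertex has $w$ vertices at distance 1 and $w(w-1)$ at distance 2. So $F(D)$ is regular of degree $v-w^2-1=(k-1)r-w(w-1)$, and twice its number of edges is $(k-1)rv-vw(w-1)$. Divisibility follows from $k(k-1)\mid w(w-1)$ and $k\mid rv$.

Given a decomposition, take as lines its cliques together with the blocks of an arbitrary $S(2,k,w)$ on each neighbourhood $N_D(x)$. A pair at distance 2 lies in exactly one neighbourhood, and no other pair lies in any. Thus each nonadjacent pair lies on exactly one line, and no adjacent pair lies on a line. Every point is on $(v-w-1)/(k-1)=r$ lines, and we have the required geometry.

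Conversely, in such a geometry a line containing a pair at distance 2 is a block of an opposite design, so all its pairs are at distance 2. The other lines decompose $F(D)$. ∎

## 3. Parsons' graph and its distance-2 relation

Let $q\equiv1\pmod4$ be prime. Define a graph $\Gamma$ on $\mathbb F_q^2$, with loops allowed, by
$$(a,b)\sim(x,y)\iff b+y+(a-x)^2=0 .$$
A *column* is the set of vertices with a given first coordinate. Each vertex has exactly one neighbour in each column.

Let $P$ be the subgraph induced on $\{(a,b):\chi(b)=-1\}$. It has $q(q-1)/2$ vertices and no loops. It is an affine model of Parsons' subgraph of the polarity graph [14]. Parts (i) and (ii) below are well known, and we include the short proofs.

**Lemma 5.**

*(i) $P$ is $(q+1)/2$-regular and has girth at least 5.*

*(ii) For disjoint $A,B\subseteq V(P)$, we have $e(A,B)\le |A||B|/q+\sqrt{q|A||B|}$.*

*(iii) Let $S\subseteq V(P)$ have size $s\ge1$. The number of vertices at distance 2 in $P$ from every member of $S$ is $2^{-s-1}q^2+O_s(q^{3/2})$.*

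*Proof.* Distinct vertices in the same column have no common neighbour in $\Gamma$. Suppose that $u=x-a\ne0$. A vertex $(\xi,\zeta)$ is adjacent to both $(a,b)$ and $(x,y)$ exactly when
$$\xi-a=\frac{y-b+u^2}{2u},\qquad \zeta=-\frac{(y-b+u^2)^2+4bu^2}{4u^2}.\tag{1}$$
So vertices in different columns have exactly one common neighbour in $\Gamma$.

(i) It follows that $P$ has no 4-cycle. Suppose that $(x_i,y_i)$, $i=1,2,3$, form a triangle. Solving the three adjacency equations gives $y_1=-(x_1-x_2)(x_1-x_3)$, and symmetrically for $y_2,y_3$. Hence
$$y_1y_2y_3=\bigl((x_1-x_2)(x_1-x_3)(x_2-x_3)\bigr)^2,$$
which is impossible for three nonsquares.

Since $\chi(-1)=1$, the degree of $(a,b)$ in $P$ is the number of $u$ with $\chi(u^2+b)=-1$. None of the values $\chi(u^2+b)$ is zero and their sum is $-1$, so the degree is $(q+1)/2$.

(ii) The adjacency matrix $\mathbf M$ of $\Gamma$, with a diagonal entry 1 for each loop, has row sums $q$. It satisfies $\mathbf M^2=q\mathbf I+\mathbf J-\mathbf K$, where $\mathbf J$ is the all-ones matrix and $\mathbf K$ is the 0–1 matrix of the relation "same column". Since $\mathbf K$ is positive semidefinite, $\mathbf M$ has norm at most $\sqrt q$ on the vectors of sum zero. Splitting the indicator vectors of $A$ and $B$ into constant and sum-zero parts gives the bound.

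(iii) Write $S=\{(a_i,b_i):1\le i\le s\}$. Each $-b_i$ is a nonsquare, so it has a square root $\beta_i\in\mathbb F_{q^2}\setminus\mathbb F_q$. The pair $\{a_i+\beta_i,a_i-\beta_i\}$ is an orbit of the Frobenius map, and it determines $(a_i,b_i)$. Therefore the set $Z=\{a_i\pm\beta_i:1\le i\le s\}$ has $2s$ elements, none of them in $\mathbb F_q$.

Call $x\in\mathbb F_q$ *good* if $2x\ne z+z'$ for all distinct $z,z'\in Z$. All but at most $\binom{2s}2$ values are good, and a good $x$ differs from every $a_i$. Fix a good $x$ and put
$$\begin{aligned}Q_i(y)&=\bigl(y-b_i+(x-a_i)^2\bigr)^2+4b_i(x-a_i)^2\\&=\bigl(y+(x-a_i-\beta_i)^2\bigr)\bigl(y+(x-a_i+\beta_i)^2\bigr).\end{aligned}$$
The $2s$ numbers $(x-z)^2$, $z\in Z$, are nonzero and distinct. So the polynomial $y\,Q_1(y)\cdots Q_s(y)\in\mathbb F_q[y]$ is squarefree.

By (1) and (i), $(x,y)$ is a vertex of $P$ at distance 2 from every member of $S$ exactly when
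$$\chi(y)=\chi(Q_1(y))=\dots=\chi(Q_s(y))=-1 .$$
The number of such $y$ is
$$2^{-s-1}\sum_{y\in\mathbb F_q}(1-\chi(y))\prod_{i=1}^s\bigl(1-\chi(Q_i(y))\bigr)+O_s(1).$$
On expanding the product, Weil's bound applies to every nonconstant term. The count is therefore $2^{-s-1}q+O_s(\sqrt q)$. Now sum over good $x$. The other columns contribute $O_s(q)$. ∎

## 4. Prescribing the order and the degree

The following lemma will be used to correct degrees exactly.

**Lemma 6.** *Let $t\ge20$ and $\eta=1/100$. Let $R$ be a graph on $n$ vertices with all degrees $(1\pm\eta)t$, and suppose that for all disjoint $A,B$,*
$$e(A,B)\le \frac{t|A||B|}{n}+\eta t(|A|+|B|).\tag{2}$$
*Let $f:V(R)\to\mathbb Z$ have even sum and satisfy $f(x)=(\frac12\pm\eta)t$ for all $x$. Then $R$ has a spanning subgraph with degree function $f$.*

*Proof.* Let $|A|\le n/2$. Some bipartition of $A$ cuts at least half of the edges inside $A$. So by (2), the number of edges inside $A$ is at most
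$$2\left(\frac{t|A|^2}{4n}+\eta t|A|\right)\le\left(\tfrac14+2\eta\right)t|A|.$$
Hence at least $(\frac12-5\eta)t|A|=0.45\,t|A|$ edges leave $A$.

For any vertex set $X$, all but at most one of the components of $R-X$ have at most $n/2$ vertices. Each of these sends at least $0.45\,t$ edges to $X$. So $R-X$ has at most $1+3|X|$ components. In particular, $R$ is connected.

We check the condition of Theorem B. For $S=T=\emptyset$ it holds because $R$ is connected and $f$ has even sum. Otherwise let $z=|S|+|T|\ge1$. By (2), $e(S,T)\le(\frac14+\eta)tz$. The left side of the condition is therefore at least
$$\left(\tfrac12-2\eta\right)tz-\left(\tfrac14+\eta\right)tz=0.22\,tz\ge4z\ge 1+3z\ge\operatorname{odd}(S,T).\qquad∎$$

Call a graph on $n$ vertices *nearly $w$-regular* if all degrees equal $w$, except that one vertex has degree $w-1$ when $nw$ is odd. The next proposition is the main step.

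**Proposition 7.** *Fix $h\ge2$. Let $(n,w)$ run through a sequence of pairs of positive integers with*
$$w\to\infty,\qquad \frac{w^2}{n}\to\rho>0,\qquad \frac{n-2w^2}{w^{8/5}}\to\infty .$$
*For all sufficiently late terms there is a connected, nearly $w$-regular graph $D$ of girth 5 on $n$ vertices such that, for every set $S$ of at most $h$ vertices,*
$$\#\{y:\operatorname{dist}_D(x,y)=2\text{ for all }x\in S\}=(\rho^{|S|}+o(1))n.\tag{3}$$
*Consequently, every such $S$ has $((1-\rho)^{|S|}+o(1))n$ common neighbours in $F(D)$.*

*Proof.* **Step 1: the order.** Choose a prime $q\equiv1\pmod 4$ with
$$\sqrt{2n}+1\le q\le\sqrt{2n}+O(n^{0.295}).$$
Then $0\le |V(P)|-n=O(q^{1.59})$. Put
$$d=(q+1)/2,\qquad t=q^{3/5}.$$
We have $w=\Theta(q)$ and $n\sim q^2/2\sim2d^2$. Also
$$d-w\ge\sqrt{n/2}-w=\frac{n-2w^2}{2(\sqrt{n/2}+w)},$$
so the last hypothesis gives $d-w\ge t$ eventually.

Delete $|V(P)|-n$ vertices from $P$, exhausting one column before starting the next. Call the resulting induced subgraph $G$. The deleted vertices lie in $O(q^{0.59})$ columns, so each vertex has $O(q^{0.59})$ deleted neighbours. Thus $G$ has $n$ vertices and all its degrees are $d-o(t)$.

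**Step 2: a random subgraph and a reserve.** Let $p=(w-t/2)/d$. Eventually $p>0$ and $p+t/d\le1$, and we have $p^2/2\to\rho$.

Independently for each edge of $G$, put it in a graph $H$ with probability $p$, put it in a graph $R$ with probability $t/d$, and otherwise discard it. We show that three properties hold with probability $1-o(1)$.

*Degrees.* By Chernoff's inequality and a union bound, all degrees in $H$ and $R$ are within $q^{0.55}$ of their means. So
$$\deg_H x=w-t/2+o(t),\qquad \deg_Rx=t+o(t)\qquad\text{for all }x.\tag{4}$$

*The graph $R$ satisfies (2).* Let $A,B$ be disjoint, with $z=|A|+|B|\ge1$. The variable $e_R(A,B)$ is binomial with mean $\mu\le tz$. By Lemma 5(ii) and the inequality $dq\ge n$,
$$\mu\le\frac td\left(\frac{|A||B|}q+z\sqrt q\right)\le\frac{t|A||B|}n+o(tz).$$
By Chernoff's inequality, the probability that $e_R(A,B)>\mu+tz/200$ is at most $e^{-ctz}$, for an absolute constant $c>0$. There are at most $(2n)^z$ pairs $(A,B)$ with a given $z$, and $\sum_{z\ge1}(2ne^{-ct})^z=o(1)$.

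*Paths of length two in $H$.* Let $S=\{x_1,\dots,x_s\}\subseteq V(G)$, with $1\le s\le h$. Let $Y_S^0$ be the set of vertices at distance 2 in $P$ from every $x_i$. By Lemma 5(iii), $|Y_S^0|=(2^{-s}+o(1))n$.

For $y\in Y_S^0$, let $c_i(y)$ be the unique common neighbour of $x_i$ and $y$ in $P$. Discard $y$ in either of the following cases.

- The vertex $y$ or some $c_i(y)$ was deleted in Step 1. This affects $O(q^{1.59})$ vertices $y$, since each $x_i$ has $O(q^{0.59})$ deleted neighbours.
- Some $c_i(y)$ lies in $S$, or $c_i(y)=c_j(y)$ with $i\ne j$. Then $y$ is adjacent to a member of $S$ or to the unique common neighbour of two members of $S$. This affects $O(q)$ vertices $y$.

Let $Y_S$ be the set that remains, so that $|Y_S^0\setminus Y_S|=o(n)$. For $y\in Y_S$, the $2s$ edges $x_ic_i(y)$ and $c_i(y)y$ are distinct edges of $G$. Let $X_S$ count the $y\in Y_S$ for which all these edges lie in $H$. Then
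$$\mathbb E X_S=p^{2s}|Y_S|=(\rho^s+o(1))n .$$

There are $O(q)$ edges meeting $S$, and changing the outcome of one of them changes $X_S$ by at most $d$. Any other edge can be used only by a vertex $y$ that is one of its ends, so it changes $X_S$ by at most 2. At most $sn$ of these other edges are used at all. The sum of the squared effects is therefore $O(q^3)$, and McDiarmid's inequality gives
$$\Pr\bigl(|X_S-\mathbb EX_S|>q^{7/4}\bigr)\le2\exp(-\Omega(q^{1/2})).$$
A union bound over the $O(n^h)$ sets $S$ gives
$$X_S=(\rho^{|S|}+o(1))n\qquad\text{for all }S.\tag{5}$$

Fix $H$ and $R$ satisfying (2), (4) and (5).

**Step 3: exact degrees.** Put $f(x)=w-\deg_Hx$, and subtract a further 1 at one vertex if $nw$ is odd. Then $f$ has even sum, and $f(x)=t/2+o(t)$ by (4). Lemma 6 gives a spanning subgraph $R'\subseteq R$ with degree function $f$. The graph
$$D=H\cup R'$$
is nearly $w$-regular. It has girth at least 5 because it is a subgraph of $P$.

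Every vertex counted by $X_S$ is at distance 2 in $D$ from all of $S$. Any other vertex with this property either lies in $Y_S^0\setminus Y_S$, or is reached from $S$ by a path of length two that uses an edge of $R$. There are $O(tq)=o(n)$ such paths. So (5) implies (3).

Apply (3) with $|S|=2$. Since $\rho>0$, any two vertices are joined by a walk of length 4, so $D$ is connected. Taking the two vertices adjacent gives a closed walk of length 5. As $D$ is triangle-free, this walk is a 5-cycle, so the girth is exactly 5.

Finally, only $O(w)=o(n)$ vertices are within distance 1 of $S$. The statement about $F(D)$ follows from (3) by inclusion–exclusion. ∎

## 5. The sparse range

Let $\mathcal G_g$, for $g\ge5$, be the class of connected graphs of girth exactly $g$. Let $\mathcal B$ be the class of connected bipartite graphs of girth at least 6. Given $w$, call an order $v$ *feasible* for $\mathcal G_g$ if $vw$ is even, and for $\mathcal B$ if $v$ is even. We use two standard operations.

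**Doubling.** Let $D\in\mathcal G_5$ be nearly $w$-regular. Define $\widetilde D$ on $V(D)\times\{0,1\}$ by joining $(x,0)$ to $(y,1)$ whenever $xy$ is an edge of $D$. If $D$ has a vertex $x_0$ of degree $w-1$, also join $(x_0,0)$ to $(x_0,1)$.

Then $\widetilde D$ is $w$-regular and bipartite. It is connected because $D$ is connected and has an odd cycle. A 4-cycle in $\widetilde D$ would give a triangle in $D$ if it used the extra edge, and a 4-cycle in $D$ otherwise. Hence $\widetilde D\in\mathcal B$.

**Joining.** Let $D_1,D_2$ be disjoint $w$-regular members of one of these classes, with $w\ge3$. Choose an edge $a_1b_1$ of $D_1$ outside a fixed shortest cycle, and an edge $a_2b_2$ of $D_2$ lying on a cycle. Replace them by $a_1a_2$ and $b_1b_2$.

The result is connected and $w$-regular, and it is bipartite if both graphs were. Every new cycle contains an $a_1$–$b_1$ path in $D_1-a_1b_1$, so it is longer than the girth of $D_1$. The result therefore lies in the same class.

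**Lemma 8.**

*(i) Fix $w\ge3$ and one of the classes $\mathcal G_g$, $\mathcal B$. The class contains a $w$-regular graph of every sufficiently large feasible order.*

*(ii) There is an absolute constant $K$ such that, for every $w\ge3$, each of $\mathcal G_5$ and $\mathcal B$ contains a $w$-regular graph of every feasible order $v\ge Kw^2$.*

*Proof.* (i) By Sachs' theorem, doubling and joining, the class contains arbitrarily large $w$-regular graphs. For $\mathcal B$, put $g=6$. In any sufficiently large $w$-regular member, fix a shortest cycle and greedily choose $w-1$ edges $a_ib_i$ outside it, at pairwise distance at least $g$. In the bipartite case, label them so that all the $a_i$ lie on the same side.

To increase the order by 2, delete these edges and add two adjacent vertices. Join one of them to all the $a_i$ and the other to all the $b_i$.

If $w$ is even and the class is $\mathcal G_g$, we can also increase the order by 1. Delete just $w/2$ of the edges and join one new vertex to their $w$ ends.

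Both operations preserve regularity and connectedness, and the first preserves bipartiteness. A cycle through a new vertex contains a path of surviving old edges between two distinct ends of deleted edges. Such a path has length at least $g-1$. So the new graph lies in the same class. Repeating these operations proves (i).

(ii) For all large $w$ and all $n\in[3w^2,12w^2]$, there is a nearly $w$-regular graph of order $n$ in $\mathcal G_5$. Otherwise a sequence of exceptions would have a subsequence on which $w^2/n$ converges, contradicting Proposition 7.

Using doubling for $\mathcal B$, both classes thus contain $w$-regular graphs of all feasible orders in $[6w^2,12w^2]$. Joining copies of a graph of order $6w^2$ gives all larger feasible orders. The finitely many remaining values of $w$ are covered by (i). ∎

**Lemma 9.** *Fix $k$, and let $(v,w)$ run through $k$-admissible pairs with $w^2/v\to0$. Eventually, every $w$-regular graph $D$ of girth at least 5 on $v$ vertices is the deficiency graph of a* PENT$(k,r,w)$.

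*Proof.* Any set of at most $h(k)$ vertices has at least $v-h(k)(w^2+1)=(1-o(1))v$ common neighbours in $F(D)$. Apply Lemma 4 and Theorem A with $p=1$. ∎

## 6. Proofs of the theorems

### Proof of Theorem 3

Admissibility makes $vw$ even. Apply Lemma 8(i) to $\mathcal G_g$, and then Lemma 9. ∎

### Proof of Theorem 1

Suppose the theorem fails for some $k$. Then for each $j\ge1$ there is a $k$-admissible pair $(v,w)$ with $v\ge2w^2+jw^{8/5}$ for which the required geometry does not exist. Along this sequence $v\to\infty$. Pass to a subsequence on which $w^2/v\to\rho\in[0,\frac12]$.

If $\rho=0$, Lemmas 8(ii) and 9 give a contradiction.

If $\rho>0$, then $w\to\infty$, and Proposition 7 applies with $n=v$ and $h=h(k)$. The resulting graph $D$ is connected and has girth 5. It is $w$-regular because $vw$ is even. Every set $S$ of at most $h$ vertices has $((1-\rho)^{|S|}+o(1))v$ common neighbours in $F(D)$, and $F(D)$ is $K_k$-divisible by Lemma 4.

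By Theorem A with $p=1-\rho$, the graph $F(D)$ eventually has a $K_k$-decomposition. Lemma 4 then gives the required geometry, a contradiction. ∎

### Proof of Theorem 2

Given a bipartition $V_0\cup V_1$, call a pair *inner* if it lies within one part, and *crossing* otherwise. Call a $k$-set *balanced* if it has $m$ points in one part and $k-m$ in the other.

Balanced sets maximize the number of crossing pairs. If $k=2m$, a balanced set has $m(m-1)$ inner and $m^2$ crossing pairs. If $k=2m-1$, it has $(m-1)^2$ inner and $m(m-1)$ crossing pairs. Thus every $k$-set satisfies
$$\#\{\text{inner pairs}\}\ \ge\ \frac{m-1}{m}\,\#\{\text{crossing pairs}\},\tag{6}$$
with equality for balanced sets.

**(a)** The deficiency graph $D$ is regular, so both parts have size $n=v/2$. The graph $F(D)$ has $n(n-w)$ crossing edges and $n(n-1-w(w-1))$ inner edges. By Lemma 4 it has a $K_k$-decomposition. Summing (6) over the cliques gives
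$$(n-w)-(w-1)^2=n-1-w(w-1)\ge\frac{m-1}m(n-w).$$
Hence $n\ge m(w-1)^2+w$, as required.

**(b)** Suppose there is a sequence of counterexamples with $v=2n\to\infty$ and $n\ge(m+\varepsilon/2)w^2$. Pass to a subsequence on which $w^2/n\to\rho$, so that $0\le\rho<1/m$. If $\rho=0$, Lemmas 8(ii) and 9 give a contradiction. So assume that $\rho>0$.

Since $m\ge2$, we have $n-2w^2\ge\varepsilon w^2/2$. Proposition 7, with $h=h(k)$, gives a graph $D$ on $n$ vertices. Its double $\widetilde D\in\mathcal B$ is $w$-regular, with parts $V_0,V_1$ of size $n$. By Lemma 4 it suffices to decompose $F=F(\widetilde D)$. We set aside a subgraph of uniform density, cover almost all the rest by balanced cliques, and finish with Theorem A.

Up to $O(w)$ edges at each vertex, $F$ consists of a copy of $F(D)$ on each part together with all crossing pairs. So a set $S$ of at most $h$ vertices has
$$\bigl((1-\rho)^{|S\cap V_i|}+o(1)\bigr)n$$
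common $F$-neighbours in $V_i$.

*Splitting $F$.* Put
$$\lambda=1-m\rho,\qquad\alpha=(m-1)\rho,\qquad\beta=m\rho .$$
These numbers are positive, with $\lambda+\alpha=1-\rho$ and $\lambda+\beta=1$.

Form a subgraph $L$ of $F$ by choosing edges independently, taking each crossing edge with probability $\lambda$ and each inner edge with probability $\lambda/(1-\rho)$. Let $M$ consist of the remaining edges of $F$. By Chernoff's inequality and a union bound, we may fix an outcome such that, for $|S|\le h$ and $i\in\{0,1\}$,
$$\Bigl|V_i\cap\bigcap_{x\in S}N_L(x)\Bigr|=(\lambda^{|S|}+o(1))n,\tag{7}$$
$$\Bigl|V_i\cap\bigcap_{x\in S}N_M(x)\Bigr|=\bigl(\alpha^{|S\cap V_i|}\beta^{|S\setminus V_i|}+o(1)\bigr)n.\tag{8}$$

*Almost decomposing $M$.* Let $\mathcal H$ be the $\binom k2$-uniform hypergraph whose vertices are the edges of $M$ and whose hyperedges are the edge sets of the balanced $k$-cliques of $M$.

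Count the extensions of an edge to a balanced clique one vertex at a time, using (8). Every inner edge has degree $(c_1+o(1))n^{k-2}$ in $\mathcal H$, and every crossing edge has degree $(c_2+o(1))n^{k-2}$. Here $c_1,c_2>0$ depend only on $k$ and $\rho$. The constant $c_1$ is the same for both parts, because (8) and the definition of a balanced set are symmetric in $V_0$ and $V_1$.

The graph $M$ has $(\alpha+o(1))n^2$ inner edges and $(\beta+o(1))n^2$ crossing edges. Double counting and equality in (6) give
$$\frac{c_1\alpha}{c_2\beta}=\frac{m-1}{m}=\frac\alpha\beta ,$$
so $c_1=c_2$. Hence all degrees in $\mathcal H$ are $(1-o(1))\Delta$, where $\Delta=\Theta(n^{k-2})$ is the maximum degree. Two distinct edges span at least three vertices, so all codegrees are $O(n^{k-3})$.

For each vertex $x$ of $M$, let $\omega_x$ assign to a clique its number of edges at $x$. Then $\max\omega_x\le k-1$ and
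$$\omega_x(E(\mathcal H))=(1-o(1))\Delta\deg_Mx=\Theta(n\Delta).$$
Take $\delta=1/(2k)$, so that $\Delta^\delta=O(n^{1/2})$. The numbers of hyperedges and of weight functions are polynomial in $n$, so all hypotheses of Theorem C hold. We obtain edge-disjoint $k$-cliques in $M$ covering $(1-o(1))\deg_Mx$ edges at every vertex $x$. The uncovered subgraph $M'$ has maximum degree $o(n)$.

*Completing the decomposition.* The graph $L\cup M'$ is obtained from the $K_k$-divisible graph $F$ by removing edge-disjoint $k$-cliques, so it is $K_k$-divisible. By (7), every set $S$ of at most $h$ vertices has $(\lambda^{|S|}+o(1))v$ common neighbours in $L\cup M'$. By Theorem A with $p=\lambda$, this graph eventually has a $K_k$-decomposition. Then so does $F$, and Lemma 4 gives a geometry with deficiency graph $\widetilde D$, a contradiction. ∎
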